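\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{assump}{Assumption}[section]
\newtheorem{rema}{Remark}[section]
\newtheorem{exam}{Example}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
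\newcommand{\tb}{\tilde\beta}
\newcommand{\ys}{y^\star}
\newcommand{\OU}{\mathrm{OU}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\st}{\rightsquigarrow}
\newcommand{\nt}[2]{\|#1\|_{#2,\tau}}

\title{Functional Central Limit Theorems for Two-Time-Scale\\ Stochastic Approximation with a Manifold of Inner Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Central limit theorems for two-time-scale stochastic approximation (SA) assume that the inner equation has an isolated solution. The slow iterate is then decoupled: its fluctuations have the order of the square root of its own step size. We develop the limit theory when the inner solutions form a manifold, as they do in overparametrized problems. For step sizes $\alpha_n\asymp n^{-a}$ and $\beta_n\asymp n^{-b}$, we prove a limit theorem for every pair $0<a<b\le1$. A third time scale, $\alpha_n^2$, appears and creates three phases. If $a>1/2$, the slow iterate converges to a random root, with a mixed Gaussian error of order $n^{1/2-a}$. If $a\le1/2$ and $b\le2a$, it does not converge, and the limiting trajectory is a nonlinear diffusion. If $b>2a$, it converges to a root of the outer operator averaged over a measure selected by the noise, with Ornstein--Uhlenbeck fluctuations of order $\sqrt{\beta_n}/\alpha_n$ around a deterministic bias of order $\alpha_n$. Thus, when the outer operator distinguishes between inner solutions, no choice of exponents is decoupled. When it does not, we recover a decoupled functional limit for $b<2a$, with a random covariance. The proofs use two families of auxiliary sequences that remove the faster time scales to arbitrary order.
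\end{abstract}

\section{Introduction}\label{sec:intro}

Stochastic approximation (SA) locates a zero of an operator that can only be evaluated with noise \cite{RM}. Many learning algorithms run two such recursions together, one faster than the other \cite{Borkar97}. Given operators $F$ and $G$ on $\R^{d_x}\times\R^{d_y}$, they compute
\begin{equation}\label{eq:alg}
x_{n+1}=x_n-\alpha_n\big(F(x_n,y_n)+\xi_n\big),\qquad
y_{n+1}=y_n-\beta_n\big(G(x_n,y_n)+\psi_n\big),
\end{equation}
where $\xi_n,\psi_n$ are noise terms and $\beta_n\ll\alpha_n$. The fast iterate $x_n$ may be a lower-level variable in bilevel optimization, the inner player in a minimax problem, or a critic in reinforcement learning. The slow iterate $y_n$ is usually the output.

The standard analysis assumes that the inner equation $F(x,y)=0$ has one solution $x=H(y)$. The slow iterate then solves $G(H(y),y)=0$. In this setting, Han, Li, Liang and Zhang \cite{HLLZ} proved a \emph{decoupled} functional central limit theorem (FCLT). The trajectory of $\beta_n^{-1/2}(y_n-\ys)$ converges to a stationary Ornstein--Uhlenbeck process, and the fast step size plays no part in the limit.

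An inner problem with more parameters than constraints has a continuum of solutions. The map $H$ is then unavailable, and it is no longer clear which equation the algorithm solves, whether $y_n$ converges, or how fast. Borkar \cite{Borkar24} showed that $y_n$ follows a differential inclusion that allows every invariant measure of the inner flow, and he left open the problem of finding a selection principle. Our goal is to
\begin{center}
Find the limit and the fluctuations of \eqref{eq:alg} when the inner solutions form a manifold.
\end{center}

Along the manifold there is no restoring force, so the fast iterate diffuses, with variance of order $\alpha_n^2$ per step. This is a third time scale. It competes with $\beta_n$, although $\beta_n\ll\alpha_n$. Table~\ref{tab} shows the outcome.

\begin{table}[h]
\centering\small
\begin{tabular}{llll}
\toprule
Step sizes & Behavior of $y_n$ & Error & Theorem\\
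\midrule
$a>1/2$ & converges to a random root & $n^{1/2-a}$, mixed Gaussian & \ref{thm:frozen}(i)\\
$a\le 1/2,\ b\le 2a$ & does not converge & order $1$, nonlinear diffusion & \ref{thm:lln}(ii), \ref{thm:frozen}(ii)\\
$b>2a$ & converges to an averaged root & $n^{a-b/2}$, Gaussian; bias $O(n^{-a})$ & \ref{thm:avg}\\
\bottomrule
\end{tabular}
\caption{The phases for $\alpha_n\asymp n^{-a}$, $\beta_n\asymp n^{-b}$, when $G$ varies along the inner solutions. The decoupled rate would be $n^{-b/2}$.}\label{tab}
\end{table}

\subsection{Contributions}
\begin{itemize}
\item \textbf{Theoretical contribution.} We identify the slow dynamics for all $0<a<b\le1$ (Theorem~\ref{thm:lln}). This answers the selection problem of \cite{Borkar24} for attracting manifolds of equilibria. We then prove the limit theorems of Table~\ref{tab}, with explicit coefficients. They show that square-summable step sizes give a random limit, and that a deterministic limit comes with an error of order at least $n^{-1/4}$ unless a leading coefficient vanishes. If $G$ is constant along the inner solutions and $b<2a$, the decoupled FCLT survives as a mixture (Theorem~\ref{thm:dec}).

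\item \textbf{Technical contribution.} The exponents $a$ and $b$ may be arbitrarily close, and $a$ may be arbitrarily small, so no fixed number of corrections is enough. We construct two families of auxiliary sequences of arbitrary order (Section~\ref{sec:aux}). Each alternates between an equation along the inner flow and an equation on the manifold. The second equation is elliptic when $b>2a$ and is a transport equation when $b<2a$.
\end{itemize}

\subsection{Related Work}

\textbf{Decoupled convergence.} Central limit theorems for \eqref{eq:alg} are due to Konda and Tsitsiklis \cite{KT} in the linear case, Mokkadem and Pelletier \cite{MP} in the nonlinear case, and Hu, Doshi and Eun \cite{HDE} under Markovian noise. The functional version is \cite{HLLZ}, which is our starting point. Finite-time rates appear in \cite{HLZ,Chandak}, and recent work studies the bias caused by nonlinearity \cite{SA26,LBG,MS}. These results concern an isolated inner solution. The loss of decoupling found here comes from the variance, and occurs even when there is no bias.

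\textbf{Non-unique inner solutions.} Differential inclusion limits are given in \cite{YB,Borkar24}. Athreya et al.\ \cite{ABKS} identify the weights of several inner minima for slow-fast diffusions whose noise decays very slowly. For bilevel optimization, Arbel and Mairal \cite{AM} use the limit of the inner gradient flow to select a solution, and Vicol et al.\ \cite{Vicol} study the implicit bias of warm starts. We know of no central limit theorem for \eqref{eq:alg} with non-isolated inner solutions.

\textbf{SA near a manifold on one time scale.} The limit map and the diffusion on the time scale $\alpha^2$ come from Katzenberger \cite{Katz}; Li, Wang and Arora \cite{LWA} applied them to stochastic gradient descent (SGD). Dereich and Kassing \cite{DK} prove a central limit theorem for the component of averaged SGD normal to the manifold. We also borrow the averaging principle \cite{Khas}, perturbed test functions \cite{Kushner}, and expansions in the step size \cite{TT}. The correction in the proof of Theorem~\ref{thm:dec} is a nonlinear form of the auxiliary sequence of \cite{HLLZ}.

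\subsection{Notation and Organization}

Write $z=(x,y)$, $\kappa_n=\beta_n/\alpha_n$, and $\Delta w_n=w_{n+1}-w_n$. Let $\cF_n$ be generated by $z_1$ and the noise before step $n$; all events belong to $\cF_\infty$. The symbol $\nabla$ denotes a Jacobian, $\|\cdot\|_p$ is the $L^p$ norm, and smooth means $C^\infty$. We write $X_n=O_L(r_n)$ if $\E[\|X_n\|^p\mid\cF_n]^{1/p}\le C_pr_n$ for every $p$. A matrix is \emph{$\lambda$-stable} if its eigenvalues have real parts greater than $\lambda$. For a $0$-stable $B$, let $\OU(B,\Gamma)$ be the law of the stationary solution of $dY=-BY\,dt+\Gamma^{1/2}dW$ on $\R$.

Sections~\ref{sec:prelim} and~\ref{sec:assump} contain preliminaries and assumptions. Section~\ref{sec:main} states the results, Section~\ref{sec:frame} gives the framework of the proof, and Section~\ref{sec:end} concludes. The appendices contain the proofs.

\section{Preliminaries}\label{sec:prelim}

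\subsection{Attracting Manifolds of Equilibria}

The smoothness of the limit map below is classical \cite{Falconer,Katz}. We include a proof because we also need the operator $\cR$.

\begin{lem}[Limit map]\label{lem:limit}
Let $X$ be a smooth vector field on a submanifold of Euclidean space, with local flow $\varphi_t$. Let $\cE$ be an embedded submanifold of zeros of $X$, at each point of which the linearization has $\operatorname{codim}\cE$ eigenvalues with negative real part. Let $\cB$ be the set of points whose forward orbit converges to a point of $\cE$, and let $\Pi(z)$ be that point.
\begin{enumerate}[(i)]
\item $\cB$ is open, $\Pi$ is smooth, and $\nabla\Pi=\lim_{t\to\infty}e^{t\nabla X}$ on $\cE$.
\item If $g\in C^\infty(\cB)$ vanishes on $\cE$, then $\cR g:=\int_0^\infty g\circ\varphi_t\,dt$ is smooth, vanishes on $\cE$, and satisfies $X\cR g=-g$.
\item On compact subsets of $\cB$, $\|z-\Pi(z)\|^2\asymp\|X(z)\|^2\asymp\cR(\|X\|^2)(z)$.
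\end{enumerate}
\end{lem}

\subsection{Stable Convergence}

For random laws $Q_n$, we write $X_n\st Q_n$ \emph{on the event $E$} if
\[
\E\Big[\Big(h(X_n)-\int h\,dQ_n\Big)1_A\Big]\to0
\]
for every event $A\subset E$ and every bounded Lipschitz $h$. When $Q_n$ does not depend on $n$, this is stable convergence on $E$. Path spaces carry the topology of local uniform convergence.

We use the martingale FCLT in the following conditional form. It follows by applying \cite[Chapter~7, Theorem~1.4]{EK} under the conditional laws, along subsequences.

\begin{prop}\label{prop:mclt}
Let $M_n(t)$, $0\le t\le T$, be piecewise constant martingales started at $0$, for filtrations with initial $\sigma$-fields $\mathcal H_n$. Suppose that the sum of the fourth moments of the jumps tends to $0$. Suppose also that $\langle M_n\rangle_t-t\Gamma_n\to0$ in probability for each $t$, where the $\Gamma_n$ are uniformly bounded and $\mathcal H_n$-measurable. Then the bounded Lipschitz distance between the law of $M_n$ given $\mathcal H_n$ and the law of $\Gamma_n^{1/2}W$ given $\Gamma_n$ tends to $0$ in probability.
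\end{prop}

\section{Assumptions}\label{sec:assump}

The first three assumptions are in force throughout.

\begin{assump}[A manifold of inner solutions]\label{a:man}
$F$ and $G$ are smooth. There is an embedded submanifold $\cM\subset\R^{d_x+d_y}$ of dimension $m+d_y$, with $m\ge1$, on which $F=0$. At every point of $\cM$, the matrix $B_1:=\nabla_xF$ has $d_x-m$ eigenvalues with positive real part.
\end{assump}

On $\cM$, the rank of $\nabla F$ is at most $d_x-m$ and the rank of $B_1$ is at least $d_x-m$, so the two matrices have the same range. Hence the projection $\cM\to\R^{d_y}$ is a submersion onto an open set $\cY$. Its \emph{fibers} $\cM_y$ are $m$-dimensional manifolds with tangent spaces $\ker B_1$. Let $P$ be the projection onto $\ker B_1$ along the range of $B_1$, and let $B_1^\#=(B_1+P)^{-1}-P$ be the group inverse.

\begin{assump}[Step sizes]\label{a:step}
$\alpha_n=\alpha_0n^{-a}$ and $\beta_n=\beta_0n^{-b}$ with $\alpha_0,\beta_0>0$ and $0<a<b\le1$. We put $\tb=1/\beta_0$ if $b=1$ and $\tb=0$ otherwise.
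\end{assump}

\begin{assump}[Noise]\label{a:noise}
The law of $(\xi_n,\psi_n)$ given $\cF_n$ is a fixed function of $z_n$. It has mean zero, and all its mixed moments are finite and smooth in $z_n$. The conditional covariance of $\xi_n$ is $\Sigma_\xi(z_n)$.
\end{assump}

The last assumption is used only where stated. It makes the diffusion along each fiber ergodic.

\begin{assump}[Compact fibers and tangential noise]\label{a:ell}
The projection $\cM\to\cY$ is proper, its fibers are connected, and $P\Sigma_\xi P^\top$ has rank $m$ on $\cM$.
\end{assump}

\section{Main Results}\label{sec:main}

\subsection{Construction of the Reduced Dynamics}\label{sec:construct}

Apply Lemma~\ref{lem:limit} to the vector field $(-F,0)$ and the manifold $\cM$. From now on $U$, $\Pi$ and $\cR$ denote the resulting basin, limit map and integral operator. The map $\Pi$ preserves $y$, and on $\cM$
\[
\nabla_x\Pi=\begin{pmatrix}P\\0\end{pmatrix},\qquad
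\nabla_y\Pi=\begin{pmatrix}-B_1^\#\nabla_yF\\ I\end{pmatrix}.
\]
We put $\theta_n=\Pi(z_n)$ whenever $z_n\in U$. Two motions act on $\cM$:
\[
\cV=-\nabla_y\Pi\;G,\qquad \cL u=\tfrac12\tr\big(\Sigma_\xi\nabla_x^2(u\circ\Pi)\big).
\]
The vector field $\cV$ moves $y$ with velocity $-G$ and drags the inner solution along. The operator $\cL$ generates a diffusion inside each fiber. We also define, on $\cM$,
\[
B_2=\nabla_xG,\qquad B_3=\nabla_y(G\circ\Pi)=\nabla_yG-B_2B_1^\#\nabla_yF .
\]

Under Assumption~\ref{a:ell}, $\cL$ is elliptic on each compact connected fiber. It therefore has a unique invariant probability measure $\pi_y$, which has full support. Write $\bar g(y)=\int g\,d\pi_y$.

\begin{lem}[Poisson equation]\label{lem:poisson}
Under Assumption~\ref{a:ell}, for each $g\in C^\infty(\cM)$ the function $\bar g$ is smooth, and $\cL v=\bar g-g$ has a solution $v\in C^\infty(\cM)$.
\end{lem}

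The set of \emph{stable roots} is
\[
\cN=\{\theta\in\cM:\ G(\theta)=0,\ B_3(\theta)\text{ is }\tb/2\text{-stable}\}.
\]
It is an $m$-dimensional manifold. On $\cN$ the linearization of $\cV$ is $-\nabla_y\Pi\,\nabla G$, and its nonzero eigenvalues are those of $-B_3$. So Lemma~\ref{lem:limit} applies again, to $\cV$ and $\cN$, and gives a limit map $\Pi_2$ and an operator $\cR_2$. Let $\Theta=\Pi_2\circ\Pi$, with open domain $U_2$. On $\cN$,
\begin{equation}\label{eq:dTheta}
\nabla\Pi_2=I-\nabla_y\Pi\,B_3^{-1}\nabla G,\qquad\text{so the $y$-block of $\nabla_x\Theta$ is }-B_3^{-1}B_2P .
\end{equation}
Define the operator $\cK u=\frac12\tr(\Sigma_\xi\nabla_x^2(u\circ\Theta))$ on $\cN$.

For a sequence $w_k$ and a clock $\gamma_k$, let $w^\gamma_n(\cdot)$ be the piecewise linear path on $\R$ that equals $w_n$ at time $0$ and takes time $\gamma_k$ to pass from $w_k$ to $w_{k+1}$. It is constant before the first term. For a set $\cS$, let $E(\cS)$ be the event that $(z_n)$ is bounded and all its limit points lie in $\cS$.

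\subsection{Limit Theorems}

We first determine which equation the slow iterate follows.

\begin{thm}[Selection of the slow dynamics]\label{thm:lln}
Almost surely on $E(U)$, $z_n-\theta_n\to0$. Moreover:
\begin{enumerate}[(i)]
\item Let $b<2a$. Almost surely on $E(U)$, the paths $\theta_n^\beta$ are relatively compact and every limit solves $\dot\theta=\cV(\theta)$.
\item Let $b=2a$. Conditionally on any event $A\subset E(U)$ of positive probability, the paths $\theta^\beta_n$ are tight and every weak limit solves the martingale problem for $\cV+(\alpha_0^2/\beta_0)\cL$. If Assumption~\ref{a:ell} holds and there is no fiber on which $G$ vanishes identically, then $y_n$ almost surely fails to converge on $E(U)$.
\item Let $b>2a$ and let Assumption~\ref{a:ell} hold. Almost surely on $E(U)$, the paths $y_n^\beta$ are relatively compact and every limit solves $\dot y=-\bar G(y)$.
\end{enumerate}
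\end{thm}

In case (i), the inner solution depends on the whole past of $y$, and there is in general no closed equation for $y$. In case (iii) this memory is lost. The next two theorems describe the fluctuations on the two sides of the line $b=2a$.

\begin{thm}[FCLT for $b>2a$]\label{thm:avg}
Let $b>2a$ and let Assumption~\ref{a:ell} hold. Suppose $\bar G(\ys)=0$ and $\bar B=\nabla\bar G(\ys)$ is $\tb/2$-stable. With $\cL v=\bar G-G$, put
\[
\rho_n=\frac{\sqrt{\beta_n}}{\alpha_n},\qquad
\Gamma=\int\nabla_x(v\circ\Pi)\,\Sigma_\xi\,\nabla_x(v\circ\Pi)^\top d\pi_{\ys}.
\]
There is a deterministic sequence $c_n=\ys+\alpha_n(\mu+o(1))$ such that, on $E(\cM_{\ys})$,
\[
\Big(\frac{y-c}{\rho}\Big)^\beta_n\ \st\ \OU\big(\bar B-(b/2-a)\tb I,\ \Gamma\big).
\]
The vector $\mu$ is given in \eqref{eq:mu}. We have $\Gamma=0$ if and only if $G$ vanishes identically on $\cM_{\ys}$.
\end{thm}

For $b<4a$ we have $\alpha_n=o(\rho_n)$, so $c_n$ can be replaced by $\ys$.

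\begin{thm}[Limit theorems for $b<2a$]\label{thm:frozen}
Let $b<2a$.
\begin{enumerate}[(i)]
\item Suppose $a>1/2$. Almost surely on $E(\cN)$, $z_n$ converges to a point $z_\infty=(x_\infty,y_\infty)\in\cN$. Evaluate all matrices at $z_\infty$. Put $\Lambda=B_2P\Sigma_\xi P^\top B_2^\top$, and let $\Sigma_\Lambda$ be the marginal covariance of $\OU(B_3-(a-\frac12)\tb I,\Lambda)$. On $E(\cN)$,
\[
n^{a-1/2}(y_n-y_\infty)\ \st\ N\Big(0,\ \alpha_0^2\,B_3^{-1}\Big[\frac{\Lambda}{2a-1}+\tb\,\Sigma_\Lambda\Big]B_3^{-\top}\Big).
\]
If $b<1$, then the linearly interpolated process $n^{a-1/2}(z_{nt}-z_\infty)$, $t\ge1$, converges stably on $E(\cN)$ to
\[
\frac{\alpha_0}{\sqrt{2a-1}}\,\nabla_x\Theta\,\Sigma_\xi^{1/2}\,W(t^{1-2a}),
\]
where $W$ is an independent Brownian motion. For every $b$, the law of $y_\infty$ on $E(\cN)\cap\{\Lambda\ne0\}$ has no atoms.
\item Suppose $a\le1/2$ and let Assumption~\ref{a:ell} hold. Let $\cN_0$ be a compact component of $\cN$. Then $\cK$ is elliptic, and on $E(\cN_0)$ the paths $z_n^{\alpha^2}$ converge stably to the stationary diffusion on $\cN_0$ with generator $\cK$. Unless $\cN_0$ is a fiber, $y_n$ almost surely fails to converge on $E(\cN_0)$.
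\end{enumerate}
\end{thm}

The terms $\Gamma$ and $\Lambda$ vanish when $G$ cannot tell the inner solutions apart. In that case decoupling returns.

\begin{thm}[Decoupled FCLT]\label{thm:dec}
Let $b<2a$, and suppose $G(x,y)=\bar G(y)$ on $\cM$ for some function $\bar G$. Suppose $\bar G(\ys)=0$ and $\bar B=\nabla\bar G(\ys)$ is $\tb/2$-stable. For $\theta\in\cM$, let $\widetilde\Sigma_\psi(\theta)$ be the covariance of $\psi-B_2B_1^\#\xi$ at $\theta$. On $E(\cM_{\ys})$,
\[
\Big(\frac{y-\ys}{\sqrt\beta}\Big)^\beta_n\ \st\ \OU\big(\bar B-\tb I/2,\ \widetilde\Sigma_\psi(\theta_n)\big).
\]
\end{thm}

This is the slow limit of \cite{HLLZ}, with $B_1^{-1}$ replaced by $B_1^\#$ and with a random covariance. Theorem~\ref{thm:frozen} describes the limiting behavior of $\theta_n$, and hence the mixture. The events in these theorems do occur.

\begin{prop}[Attainability]\label{prop:lock}
Let $(\cS,E)$ be one of the following: $(\cM_{\ys},E(\cM_{\ys}))$ under the hypotheses of Theorem~\ref{thm:avg}; $(\cN_0,E(\cN_0))$ for a compact component $\cN_0$ of $\cN$ and $b<2a$; or $(\{z^\star\},E(\cN))$ for any $z^\star\in\cN$ and $a>1/2$. There is a neighborhood $O$ of $\cS$ such that
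\[
\inf_{z\in O}\P(E\mid z_{n_0}=z)\to1\qquad\text{as }n_0\to\infty .
\]
\end{prop}

\begin{rema}[Failure of decoupling]
Both $n^{1/2-a}$ and $\rho_n$ are of larger order than $\sqrt{\beta_n}$, and in the remaining phase $y_n$ has no limit. So when $\Lambda\neq0$, or $\Gamma\ne0$, a confidence region of radius $O(\sqrt{\beta_n})$ around $y_n$ covers the limit with probability tending to zero.
\end{rema}

\begin{rema}[The cost of a deterministic limit]
The usual condition $\sum\alpha_n^2<\infty$ means $a>1/2$. The output then has a continuous distribution that persists as $n\to\infty$. Removing it requires $b>2a$, and hence $\sum\alpha_n^2=\infty$. If $\Gamma\ne0$ and $\mu\ne0$, the error is then of order $n^{a-b/2}+n^{-a}$. The best possible order is $n^{-1/4}$, attained at $(a,b)=(1/4,1)$.
\end{rema}

\subsection{Examples}

\begin{exam}[Polyak--Ruppert averaging on a circle of minima]
Let $d_x=2$ and $d_y=1$. Take $F=x-x/\|x\|$ for $\|x\|\ge1/2$, $G=y-x_1-(\|x\|^2-1)$, $\xi_n\sim N(0,I)$, $\psi_n=0$ and $\beta_n=1/n$. Then $y_n$ is a running average along SGD. In the angle $\phi$ we have $\cL=\frac12\partial_\phi^2$, $B_3=1$ and $\cN=\{y=\cos\phi\}$.

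For $a>1/2$, the limit is $y_\infty=\cos\phi_\infty$. The error $n^{a-1/2}(y_n-y_\infty)$ is mixed Gaussian with variance
\[
\alpha_0^2\sin^2\phi_\infty\Big(\frac1{2a-1}+\frac1{3-2a}\Big).
\]
For $a=1/2$, the average does not converge. For $a<1/2$, we have $\ys=0$, $v=-2\cos\phi$ and $\Gamma=2$. Thus $(y_n-c_n)/\rho_n\st N(0,2/(1+2a))$. In \eqref{eq:mu}, the term $x_1$ contributes nothing by rotation invariance. The radial term gives $\bar G_1=-3/2$, so $\mu=3/(2-2a)$.
\end{exam}

\begin{exam}[Overparametrized bilevel optimization]
Let $F=\nabla_xf$, and let $\ell$ be the upper-level loss. Suppose that on $\cM$ the operator $G$ is the hypergradient $\nabla_y\ell-\nabla^2_{yx}f\,(\nabla_{xx}^2f)^+\nabla_x\ell$. This equals $\nabla_y(\ell\circ\Pi)$, so $\cV\ell=-\|G\|^2$. Minimizers of $f$ generally differ in their upper-level loss and hypergradient, and then Table~\ref{tab} applies.

If $\Sigma_\xi=I$ and Assumption~\ref{a:ell} holds, the selected measure is
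\[
\pi_y\ \propto\ \det\big(\nabla_{xx}^2f\big|_{(\ker B_1)^\perp}\big)^{-1/2}\,d\mathrm{vol},
\]
which favors flat minima. To see this, put $h=u\circ\Pi$, so that $\nabla_xf\cdot\nabla_xh=0$. Integrate $\operatorname{div}_x(\chi e^{-2f/\epsilon}\nabla_xh)$ over $x$, where $\chi$ is a cutoff near the fiber. Laplace's method \cite{Hwang} gives $\int\cL u\,d\pi_y=0$ as $\epsilon\to0$.
\end{exam}

\begin{exam}[Minimax problems]
For $\min_y\max_xf$, take $F=-\nabla_xf$ and $G=\nabla_yf$, and suppose the fibers are connected. Then $f$ equals a function $f^\star(y)$ on $\cM$. Differentiating along $\nabla_y\Pi$ gives $G=\nabla f^\star(y)$ on $\cM$. So Theorem~\ref{thm:dec} applies: for $b<2a$, gradient descent ascent keeps the decoupled rate although the inner maximizer is not unique.
\end{exam}

\section{Framework of Proof}\label{sec:frame}

The proof has four steps. We expand test functions over one iteration, build auxiliary sequences, bound distances to $\cM$ and $\cN$, and pass to the limit.

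\subsection{Localization and One-Step Recursions}

For a compact set $K\subset U$, let $\tau=\min\{n\ge n_0:z_n\notin K\}$. Each event $E(\cS)$ is covered by countably many events $\{\tau=\infty\}$. We may take $n_0$ as large as we wish, and $K$ as small a neighborhood of a compact subset of $\cS$ as we wish. So it suffices to work on one such event.

All recursions below are stated for $n_0\le n<\tau$. Test functions are multiplied by a nonnegative smooth cutoff that equals $1$ near $K$. Write $\nt{X_n}{p}=\|X_n1_{\{n<\tau\}}\|_p$. Constants in one-step formulas are deterministic and do not depend on $n_0$. Note that $1/n\lesssim\beta_n$.

Define the differential operators
\[
\cD_jh(z)=\frac{(-1)^j}{j!}\,\E\big[\nabla_x^jh(z)[F+\xi_n,\dots,F+\xi_n]\,\big|\,z_n=z\big],\qquad \cG h=-\nabla_yh\;G .
\]
Their coefficients are smooth. We have $\cD_1(u\circ\Pi)=0$ and $\cD_1\cR g=-g$. On $\cM$, we have $\cD_2(u\circ\Pi)=\cL u$ and $\cG(u\circ\Pi)=\cV u$. Taylor's formula gives, for every $J\ge1$,
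\begin{equation}\label{eq:step}
\Delta h(z_n)=\sum_{j=1}^J\alpha_n^j\cD_jh(z_n)+\beta_n\cG h(z_n)+O(\alpha_n^{J+1}+\alpha_n\beta_n)+M_n,
\end{equation}
where
\[
M_n=-\alpha_n\nabla_xh\,\xi_n-\beta_n\nabla_yh\,\psi_n+O_L(\alpha_n^2).
\]
Here and below, $M_n$ denotes a martingale difference, and $O(\cdot)$ terms in a recursion are $\cF_n$-measurable.

\subsection{The Auxiliary Sequences}\label{sec:aux}

The first family replaces a function of $z_n$ by a function of $y_n$.

\begin{lem}[Averaging over the fibers]\label{lem:aux1}
Let $b>2a$ and let Assumption~\ref{a:ell} hold. For $g\in C^\infty(U)$ and $J\ge0$, there are smooth functions $\bar g_0=\bar g,\bar g_1,\dots,\bar g_J$ on $\cY$ and $u_0,\dots,u_{J+1}$ on $U$ with the following properties. First, $u_0=v\circ\Pi$, where $\cL v=\bar g-g$ on $\cM$. Second, $S_n=\rho_n^2\sum_j\alpha_n^ju_j(z_n)$ satisfies
\[
\Delta S_n=\beta_n\Big(\sum_{j=0}^J\alpha_n^j\bar g_j(y_n)-g(z_n)\Big)+O\big(\beta_n(\alpha_n^{J+1}+\rho_n^2)\big)+M_n,
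\]
with $M_n=-\sqrt{\beta_n}\,\rho_n\big(\nabla_xu_0\,\xi_n+O_L(\alpha_n)\big)$.
\end{lem}

The second family is conserved by both deterministic motions. Let $D_n=\|z_n-\Theta(z_n)\|$.

\begin{lem}[Almost conserved quantities]\label{lem:aux2}
Let $K\subset U_2$ and $u\in C^\infty(\cN)$. There is an adapted sequence $H_n=u(\Theta(z_n))+O(\kappa_nD_n)$ such that
\[
\Delta H_n=\alpha_n^2\cD_2(u\circ\Theta)(z_n)+O\big(\alpha_n^2(\alpha_n+\kappa_n)+\kappa_nD_n/n\big)+M_n,
\]
with $M_n=-\alpha_n\big(\nabla_x(u\circ\Theta)\,\xi_n+O_L(\alpha_n+\kappa_n)\big)$.
\end{lem}

\subsection{Moment Bounds}

\begin{lem}[Lyapunov recursion]\label{lem:lyap}
Let $\gamma_n=\gamma_0n^{-c}$ with $0<c\le1$, let $\sigma_n\asymp n^{-s}$ with $s>0$, and let $\lambda>0$. If $c=1$, assume $\lambda\gamma_0>s$. Let $W_n\ge0$ be adapted and bounded on $\{n<\tau\}$. Suppose
\[
W_{n+1}\le(1-2\lambda\gamma_n)W_n+\gamma_nR_n+M_n,
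\]
where $R_n\ge0$ is $\cF_n$-measurable and, for all $p\ge2$,
\[
\nt{R_n}p\lesssim\sigma_n^2,\qquad \nt{M_n}p\lesssim\sigma_n\big(\gamma_n\nt{W_n}p\big)^{1/2}+\gamma_n\sigma_n^2 .
\]
\begin{enumerate}[(i)]
\item For fixed $n_0$, we have $\nt{W_n}p\lesssim\sigma_n^2$ for all $p$.
\item If the constants in the hypotheses do not depend on $n_0$ or $z_{n_0}$, then for each $\delta>0$, $\P(\sup_{n_0\le n<\tau}W_n>W_{n_0}+\delta)\to0$ as $n_0\to\infty$, uniformly in $z_{n_0}$.
\end{enumerate}
\end{lem}

A sequence that is polynomially small in every $L^p$ tends to zero almost surely, by the Borel--Cantelli lemma. We use this without further comment.

\begin{lem}[Distances]\label{lem:dist}
For all $p$, $\nt{F(z_n)}p\lesssim\sqrt{\alpha_n}+\kappa_n$. If $b<2a$ and $K$ is a small neighborhood of a compact subset of $\cN$, then
\[
\nt{D_n}p\lesssim\alpha_n/\sqrt{\beta_n},\qquad \nt{F(z_n)}p\lesssim\sqrt{\alpha_n}.
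\]
\end{lem}

\subsection{Passing to the Limit}

The first lemma gives Gaussian limits. The \emph{$T$-window} of $n$ is the set of indices within $\beta$-time $T$ of $n$. On such a window, the step sizes vary by a bounded factor.

\begin{lem}[Ornstein--Uhlenbeck limits]\label{lem:ou}
Let $\sigma_n=\sigma_0n^{-s}$ with $s>0$. Let $e_n$ be adapted and bounded on $\{n<\tau\}$, with
\begin{equation}\label{eq:lin}
e_{n+1}=(I-\beta_nA_n)e_n+\sqrt{\beta_n}\,\sigma_nm_n+\beta_n\sigma_nr_n .
\end{equation}
Here $A_n$ and $r_n$ are $\cF_n$-measurable, $A_n$ is bounded, $\nt{r_n}p\to0$ for all $p$, and $m_n=O_L(1)$ is a martingale difference.
\begin{enumerate}[(i)]
\item Let $B$ be a deterministic $s\tb$-stable matrix, and suppose $\sup\|A_n-B\|$ is small enough. Then Lemma~\ref{lem:lyap} applies, with $\gamma_n=\beta_n$, to a positive definite quadratic form of $e_n$. In particular, $\nt{e_n}p\lesssim\sigma_n$.
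\item Suppose $\nt{e_n}2\lesssim\sigma_n$, and that on $\{\tau=\infty\}$ the matrices $A_n$ converge almost surely to an $s\tb$-stable matrix $A_\infty$. Let $\Gamma_n$ be adapted and bounded. Suppose that on $\{\tau=\infty\}$, in probability and uniformly for $k$ in each $T$-window of $n$,
\[
\Gamma_k-\Gamma_n\to0,\qquad \sum_{i=n\wedge k}^{n\vee k}\beta_i\big(\E[m_im_i^\top\mid\cF_i]-\Gamma_n\big)\to0 .
\]
Then $(e/\sigma)^\beta_n\st\OU(A_\infty-s\tb I,\Gamma_n)$ on $\{\tau=\infty\}$.
\end{enumerate}
\end{lem}

The second lemma gives nonlinear limits, through the martingale problem.

\begin{lem}[Diffusion limits]\label{lem:mp}
Let $\gamma_n\asymp n^{-c}$ with $0<c\le1$. Let $\vartheta_n$ be adapted, with values in a compact subset of a submanifold $\cS$ for $n<\tau$. Let $\mathcal A$ be a differential operator on $\cS$ with smooth coefficients. Suppose that for each $u\in C^\infty(\cS)$ there is an adapted $H_n=u(\vartheta_n)+o(1)$ with
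\[
\Delta H_n=\gamma_n\big(\mathcal Au(\vartheta_n)+o(1)\big)+M_n,\qquad M_n=O_L(\sqrt{\gamma_n}),
\]
where the $o(1)$ terms are bounded and tend to $0$ almost surely on $\{\tau=\infty\}$. Then, conditionally on any $A\subset\{\tau=\infty\}$ of positive probability, the paths $\vartheta_n^\gamma$ are tight and every weak limit solves the martingale problem for $\mathcal A$ on $\R$.
\end{lem}

For $b>2a$, Lemma~\ref{lem:aux1} turns $y_n-S_n$ into an ordinary SA recursion whose noise is amplified by $1/\alpha_n$. For $b<2a$, Lemma~\ref{lem:aux2} shows that the position along $\cN$ moves only on the clock $\sum\alpha_n^2$. It converges or wanders according to whether this sum is finite. Appendix~\ref{app:thm} gives the details.

\section{Concluding Remarks}\label{sec:end}

Decoupling is not a consequence of time-scale separation alone. It also requires that the outer operator be insensitive to the directions that the inner equation leaves free. Otherwise the comparison of $\beta_n$ with $\alpha_n^2$ decides which equation is solved, whether the iterates converge, and at what rate.

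Our smoothness and moment assumptions are stronger than those of \cite{HLLZ}, although each pair $(a,b)$ uses only finitely many derivatives and moments. The theorems hold on the event that the iterates approach the relevant set; we do not prove global convergence. We have not treated Markovian noise, singular points of the solution set, or averaging over noncompact fibers.

\appendix

\section{Proofs of the Lemmas}

\subsection{Proofs for Sections \ref{sec:prelim} and \ref{sec:construct}}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
Near a point of $\cE$, choose coordinates $(s,v)$ with $\cE=\{v=0\}$. Then $X=(S(s,v)v,\,T(s,v)v)$, and $T(s,0)$ is Hurwitz. For orbits starting in a small neighborhood, a quadratic Lyapunov function gives $\|v_t\|\le Ce^{-ct}\|v_0\|$. Hence $s_t$ stays in the chart and converges exponentially to a point $s_\infty$.

Along such an orbit, $\nabla X=J_\infty+O(e^{-ct})$, where $J_\infty=\left(\begin{smallmatrix}0&S\\0&T\end{smallmatrix}\right)(s_\infty,0)$. The semigroup $e^{tJ_\infty}$ is bounded. By Gronwall's inequality, so is the propagator of the variational equation.

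We claim that every derivative $\partial^k(s_t,v_t)$ in the initial point is bounded, and that $\partial^kv_t$ and $\partial^k\dot s_t$ decay exponentially, uniformly on the neighborhood. Suppose this holds for orders below $k$. The $k$-th derivative solves the variational equation with a forcing term built from lower derivatives. Since $X(s,0)=0$, the forcing is $O(\sum_{i<k}\|\partial^iv_t\|)$. So $\partial^k(s_t,v_t)$ is bounded. Its $v$-component solves a linear equation with the Hurwitz matrix $T(s_\infty,0)$ and exponentially small forcing, so it decays. Then $\partial^k\dot s_t$ decays too, which proves the claim.

Thus $\varphi_t\to\Pi$ with all derivatives. If $g(s,0)=0$, all derivatives of $g\circ\varphi_t$ decay exponentially. Each point of $\cB$ has a neighborhood that the flow carries into such a chart in finite time. This proves (i) and (ii). The three quantities in (iii) are comparable to $\|v\|^2$ in the charts, and are continuous and positive off $\cE$.
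\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poisson}]
A proper submersion is locally trivial. So locally in $y$, $\cL$ is a smooth family $\cL_y$ of elliptic operators without zeroth-order term on one compact connected manifold. Each $\cL_y$ has index zero and annihilates only the constants, and its range consists of the functions with $\pi_y$-mean zero. Hence
\[
(v,c)\mapsto\Big(\cL_yv-c,\ \int v\,d\mathrm{vol}_{\cM_y}\Big)
\]
is an isomorphism $C^{k+2,1/2}\times\R\to C^{k,1/2}\times\R$ for every $k$. It depends smoothly on $y$, and therefore so does its inverse. The preimage of $(-g,0)$ is $(v,\bar g(y))$.
\end{proof}

\subsection{Proofs for Section \ref{sec:aux}}

\begin{proof}[Proof of Lemma~\ref{lem:aux1}]
We solve $\cD_1u_0=0$ and
\begin{equation}\label{eq:hier}
\cD_1u_{j+1}+\cD_2u_j+\dots+\cD_{j+2}u_0=\bar g_j-g\,1_{\{j=0\}},\qquad 0\le j\le J,
\end{equation}
in the form $u_j=\tilde u_j+v_j\circ\Pi$, with $\tilde u_0=0$. Suppose $u_0,\dots,u_{j-1}$ and $\tilde u_j$ are known. Put
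\[
f_j=g\,1_{\{j=0\}}+\cD_2\tilde u_j+\sum_{i=3}^{j+2}\cD_iu_{j+2-i},\qquad \bar g_j=\bar f_j .
\]
By Lemma~\ref{lem:poisson}, choose $v_j$ with $\cL v_j=\bar g_j-f_j$ on $\cM$. Then $f_j+\cD_2(v_j\circ\Pi)-\bar g_j$ vanishes on $\cM$, so we may define
\[
\tilde u_{j+1}=\cR\big(f_j+\cD_2(v_j\circ\Pi)-\bar g_j\big).
\]
This gives \eqref{eq:hier} for any choice of $v_{j+1}$. At the last step take $v_{J+1}=0$.

Apply \eqref{eq:step}, to order $J+2$, to $h=\sum_j\alpha_n^ju_j$. By \eqref{eq:hier}, the conditional mean of $h(z_{n+1})-h(z_n)$ is
\[
\alpha_n^2\Big(\sum_j\alpha_n^j\bar g_j-g\Big)+O(\alpha_n^{J+3}+\beta_n).
\]
Multiply by $\rho_n^2=\beta_n/\alpha_n^2$. Changing the coefficients from step $n$ to step $n+1$ adds $O(\rho_n^2/n)=O(\beta_n\rho_n^2)$ to the mean. The formula for $M_n$ follows from $\rho_n^2\alpha_n=\sqrt{\beta_n}\rho_n$ and $\kappa_n+1/n\lesssim\alpha_n$.
\end{proof}

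\begin{proof}[Proof of Lemma~\ref{lem:aux2}]
Let $h_0=u\circ\Theta$. Then $\cD_1h_0=0$, and on $\cM\cap U_2$ we have $\cG h_0=\cV(u\circ\Pi_2)=0$. Suppose $h_j$ is smooth on $U_2$ and $\cG h_j=0$ on $\cM\cap U_2$. Define
\[
w=\cR\,\cG h_j,\qquad h_{j+1}=w+\big(\cR_2(\cG w|_{\cM})\big)\circ\Pi .
\]
The second term is well defined because $G$, and hence $\cG w$, vanishes on $\cN$. We have $\cD_1h_{j+1}=-\cG h_j$. On $\cM\cap U_2$,
\[
\cG h_{j+1}=\cG w+\cV\cR_2(\cG w|_\cM)=0,
\]
so the induction continues. Each $h_j$ with $j\ge1$ vanishes on $\cN$, so $h_j(z_n)=O(D_n)$.

Choose $J$ with $\beta_n\kappa_n^J\lesssim\alpha_n^3$, and put $h=\sum_{j\le J}\kappa_n^jh_j$ and $H_n=h(z_n)$. The first-order terms in \eqref{eq:step} telescope:
\[
\alpha_n\cD_1h+\beta_n\cG h=\beta_n\kappa_n^J\,\cG h_J=O(\alpha_n^3).
\]
Also $\alpha_n^2\cD_2h=\alpha_n^2\cD_2h_0+O(\alpha_n^2\kappa_n)$. Replacing $\kappa_n$ by $\kappa_{n+1}$ adds $O(\kappa_n(D_n+\alpha_n)/n)$ to the mean. Now \eqref{eq:step}, to order two, gives the claim.
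\end{proof}

\subsection{Proofs of the Moment Bounds}

\begin{proof}[Proof of Lemma~\ref{lem:lyap}]
We use the inequality $\|X+M\|_p^2\le\|X\|_p^2+(p-1)\|M\|_p^2$, valid for $p\ge2$ and $\E[M\mid X]=0$ \cite{Rio}. With $w_n=\nt{W_n}p$, it gives
\[
w_{n+1}^2\le\big((1-2\lambda\gamma_n)w_n+C\gamma_n\sigma_n^2\big)^2+C\gamma_n\sigma_n^2w_n+C\gamma_n^2\sigma_n^4
\le(1-4\lambda'\gamma_n)w_n^2+C'\gamma_n\sigma_n^4
\]
for any $\lambda'<\lambda$ and large $n$. If $c=1$, take $\lambda'\gamma_0>s$. Induction yields $w_n^2\lesssim\sigma_n^4$, which is (i).

For (ii), iterating the recursion gives $W_n\le W_{n_0}+Z_n$ for $n<\tau$, where
\[
Z_n=\sum_{k=n_0}^{n-1}\ \prod_{i=k+1}^{n-1}(1-2\lambda\gamma_i)\,(\gamma_kR_k+M_k)1_{\{k<\tau\}} .
\]
Since $W_k$ is bounded, $\nt{M_k}p\lesssim\sigma_k\sqrt{\gamma_k}$. The Minkowski and Burkholder inequalities give $\|Z_n\|_p\lesssim\sigma_n$, uniformly in $n_0$. So the probability is at most $C\delta^{-p}\sum_{n\ge n_0}\sigma_n^p$, which tends to $0$ when $p>1/s$.
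\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dist}]
Let $V_1=\cR\|F\|^2$. On $K$ we have $V_1\asymp\|F\|^2$, $\|\nabla V_1\|\lesssim\|F\|$ and $\cD_1V_1=-\|F\|^2$. By \eqref{eq:step} and Young's inequality,
\begin{equation}\label{eq:V1}
\E[\Delta V_1(z_n)\mid\cF_n]\le-\alpha_n\|F\|^2+C\beta_n\|F\|\|G\|+C\alpha_n^2
\le-c\alpha_nV_1+C\alpha_n\big(\alpha_n+\kappa_n^2\|G(z_n)\|^2\big).
\end{equation}
The martingale part is $O_L(\alpha_n\sqrt{V_1}+\alpha_n^2)$. Lemma~\ref{lem:lyap}, with $\gamma_n=\alpha_n$ and $\sigma_n^2=\alpha_n+\kappa_n^2$, gives the first bound.

Now let $b<2a$. Choose $\lambda>\tb/2$ such that $B_3$ is $\lambda$-stable on the given compact subset of $\cN$, and hence near it. There, let $Q(\theta)$ be the positive definite solution of
\[
(B_3-\lambda I)^\top Q+Q(B_3-\lambda I)=I,
\]
and put $V_2=G^\top QG$ on $\cM$. Since $\cV G=-B_3G$,
\[
\cV V_2=-2\lambda V_2-\|G\|^2+O(\|G\|^3).
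\]
Let $g=G\circ\Pi$ and $V=V_1+V_2\circ\Pi$. By Lemma~\ref{lem:limit}(iii), $V\asymp\|F\|^2+\|g\|^2\asymp\|z-\Theta(z)\|^2$.

Passing from $z$ to $\Pi(z)$ changes both $G$ and $\nabla_y(V_2\circ\Pi)$ by $O(\|F\|)$, and both are $O(\|g\|)$ at $\Pi(z)$. Therefore, for small $K$,
\[
\cG V\le-2\lambda V_2\circ\Pi-\tfrac12\|g\|^2+C\|F\|(\|F\|+\|g\|)\le-2\lambda V+C'\|F\|^2 .
\]
Also $\cD_1V=-\|F\|^2$. Since $\kappa_n\to0$, for large $n$ we obtain
\[
\E[\Delta V(z_n)\mid\cF_n]\le-2\lambda\beta_nV+C\alpha_n^2 .
\]
The martingale part is $O_L(\alpha_n\sqrt V+\alpha_n^2)$. Apply Lemma~\ref{lem:lyap} with $\gamma_n=\beta_n$ and $\sigma_n=\alpha_n/\sqrt{\beta_n}$. When $b=1$, its condition holds because $\lambda\beta_0>1/2>a-1/2$. This bounds $D_n$.

Finally, $\|G(z_n)\|\lesssim D_n$, so the term $\kappa_n^2\|G(z_n)\|^2$ in \eqref{eq:V1} is $O(\beta_n)$ in every $L^p$. Lemma~\ref{lem:lyap} with $\sigma_n^2=\alpha_n$ gives the last bound.
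\end{proof}

\subsection{Proofs of the Limit Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:ou}]
(i) Choose $\lambda>s\tb$ such that $B$ is $\lambda$-stable. Let $(B-\lambda I)^\top Q+Q(B-\lambda I)=I$ and $W_n=e_n^\top Qe_n$. Expand $W_{n+1}$ using \eqref{eq:lin}. The term $-\beta_n\|e_n\|^2$ absorbs the error from $A_n-B$ and, by Young's inequality, the cross term with $r_n$. We obtain the recursion of Lemma~\ref{lem:lyap} with $R_n\lesssim\sigma_n^2(1+\|r_n\|^2)$ and
\[
M_n=O_L\big(\sigma_n\sqrt{\beta_nW_n}+\beta_n\sigma_n^2(1+\|r_n\|)\big).
\]

(ii) Let $\check e_n=e_n/\sigma_n$ and $\tilde A_n=A_n-s\tb I$. Since $\sigma_n/\sigma_{n+1}=1+s\tb\beta_n+o(\beta_n)$,
\[
\Delta\check e_k=-\beta_k(\tilde A_k+o(1))\check e_k+(1+o(1))\big(\sqrt{\beta_k}\,m_k+\beta_kr_k\big).
\]
Fix $T$, and let $n'$ be the first index in the $T$-window of $n$. The sequence $\check e_k1_{\{k<\tau\}}$ is bounded in $L^2$. So on $\{\tau=\infty\}$, the sums over the window of $\beta_k\|r_k\|$ and of $\beta_k(\|A_k-A_{n'}\|+o(1))\|\check e_k\|$ tend to $0$ in probability.

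Apply Proposition~\ref{prop:mclt} to $\sum_{k\ge n'}\sqrt{\beta_k}\,m_k1_{\{k<\tau\}}$, with the matrix $\Gamma_{n'}1_{\{n'<\tau\}}$. The solution of a linear integral equation is a Lipschitz function of its forcing. Hence, given $\cF_{n'}$, the path $\check e^\beta_n$ on $[-T,T]$ is asymptotically distributed as
\[
e^{-(t+T)\tilde A_{n'}}\check e_{n'}+\int_{-T}^te^{-(t-u)\tilde A_{n'}}\Gamma_{n'}^{1/2}\,dW(u).
\]
For any event $A$, we may replace $1_A$ by $\P(A\mid\cF_{n'})$ with a vanishing $L^1$ error. We may then replace $(A_{n'},\Gamma_{n'})$ by $(A_\infty,\Gamma_n)$. On a fixed compact interval, the displayed process differs from the stationary one by $O_P(\|e^{-T(A_\infty-s\tb I)}\|)$. Let $n\to\infty$ and then $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mp}]
Take for $u$ the coordinate functions. The drift of $H_n$ gives uniformly Lipschitz paths. By Burkholder's inequality, the interpolated stopped martingale has increments with fourth moment $O(|t-t'|^2)$. So the paths are tight, also conditionally on $A$.

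Now let $u$ be arbitrary and $t<t'$. On $A$, the quantity
\[
u(\vartheta^\gamma_n(t'))-u(\vartheta^\gamma_n(t))-\int_t^{t'}\mathcal Au(\vartheta_n^\gamma(r))\,dr
\]
equals an increment of the stopped martingale, up to an error that tends to $0$ in $L^1$. Here $u$ and $\mathcal Au$ are extended continuously off $\cS$. Multiply by $1_A$ and by a bounded continuous function of the path at finitely many times before $t$. The martingale increment is bounded in $L^2$, so we may replace $1_A$ by its conditional expectation at time $t$. The expectation of the product is then $o(1)$. This is the martingale property of any weak limit.
\end{proof}

\section{Proofs of the Main Results}\label{app:thm}

\begin{proof}[Proof of Theorem~\ref{thm:lln}]
By Lemma~\ref{lem:dist}, $F(z_n)\to0$ almost surely on $\{\tau=\infty\}$. Hence $z_n-\theta_n\to0$. For $u\in C^\infty(\cM)$, formula \eqref{eq:step} with $h=u\circ\Pi$ gives
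\begin{equation}\label{eq:red}
\Delta u(\theta_n)=\beta_n\big(\cV u(\theta_n)+o(1)\big)+\alpha_n^2\big(\cL u(\theta_n)+o(1)\big)+M_n,\qquad M_n=O_L(\alpha_n).
\end{equation}

(i) Take for $u$ the coordinates. We have $\alpha_n^2=o(\beta_n)$. By Burkholder's inequality, the maximal stopped martingale sum over a $T$-window is $O(\alpha_n/\sqrt{\beta_n})$ in every $L^p$. It therefore tends to $0$ almost surely. The Arzel\`a--Ascoli theorem gives the claim.

(ii) The first claim follows from \eqref{eq:red} and Lemma~\ref{lem:mp}. Suppose $y_n$ converges on an event $A\subset E(U)$ of positive probability, and take a weak limit $\theta(\cdot)$ conditionally on $A$. Its $y$-component is constant and satisfies $\dot y=-G(\theta)$. So $G$ and $\cV$ vanish along the path. The path then solves the martingale problem for $(\alpha_0^2/\beta_0)\cL$. An elliptic diffusion on a compact connected manifold has dense paths. Hence $G$ vanishes on a whole fiber, a contradiction.

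(iii) Apply Lemma~\ref{lem:aux1} to $g=G$, and write $\bar G^\alpha=\sum_{j\le J}\alpha^j\bar G_j$. Put $\tilde y_n=y_n-S_n$, so that $\tilde y_n-y_n=O(\rho_n^2)$. Since $\beta_n\psi_n=\sqrt{\beta_n}\rho_n\cdot\alpha_n\psi_n$,
\begin{equation}\label{eq:ytilde}
\Delta\tilde y_n=-\beta_n\bar G^{\alpha_n}(\tilde y_n)+\sqrt{\beta_n}\,\rho_nm_n+O\big(\beta_n(\alpha_n^{J+1}+\rho_n^2)\big),
\end{equation}
where $m_n=\nabla_xu_0\,\xi_n+O_L(\alpha_n)$ is a martingale difference. Martingale sums over a window are $O(\rho_n)$ in every $L^p$. We conclude as in (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:avg}]
Let $K$ be a small neighborhood of $\cM_{\ys}$. In \eqref{eq:ytilde}, choose $J\ge1$ with $\alpha_n^{J+1}\lesssim\rho_n^2$.

\textbf{Step 1: The centering.} Define $c_{n+1}=c_n-\beta_n\bar G^{\alpha_n}(c_n)$, starting from $c_{n_1}=\ys$ at a large time $n_1$. The sequence $\check c_n=(c_n-\ys)/\alpha_n$ satisfies
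\[
\Delta\check c_n=-\beta_n\big\{(\bar B-a\tb I)\check c_n+\bar G_1(\ys)+o(1)(1+\|\check c_n\|)^2\big\}.
\]
Since $a<1/2$, the matrix $\bar B-a\tb I$ is $0$-stable. For large $n_1$, a quadratic Lyapunov function shows that $\check c_n$ stays bounded and converges to
\begin{equation}\label{eq:mu}
\mu=-(\bar B-a\tb I)^{-1}\bar G_1(\ys).
\end{equation}

\textbf{Step 2: The linear recursion.} The error $e_n=\tilde y_n-c_n$ satisfies \eqref{eq:lin} with
\[
\sigma_n=\rho_n,\qquad s=b/2-a,\qquad r_n=O(\rho_n),\qquad A_n=\int_0^1\nabla\bar G^{\alpha_n}(c_n+te_n)\,dt .
\]
For small $K$ and large $n_0$, the matrix $A_n$ is close to $\bar B$. By Lemma~\ref{lem:ou}(i), $\nt{e_n}p\lesssim\rho_n$. So $y_n\to\ys$ and $A_n\to\bar B$ almost surely on $\{\tau=\infty\}$.

\textbf{Step 3: The covariance.} We have $\E[m_nm_n^\top\mid\cF_n]=q(z_n)+O(\alpha_n)$, where $q=\nabla_xu_0\,\Sigma_\xi\nabla_xu_0^\top$. Apply Lemma~\ref{lem:aux1} to $g=q$ with $J=0$, and sum over part of a window. The left side telescopes to $O(\rho_n^2)$, and the martingale is $O_P(\rho_n)$. Thus $\sum\beta_k(q(z_k)-\bar q(y_k))\to0$ in probability, uniformly over the window. Also $\bar q(y_k)\to\Gamma$.

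Lemma~\ref{lem:ou}(ii) now applies with $\Gamma_n=\Gamma$. Since $y_n-\tilde y_n=O(\rho_n^2)$, the FCLT follows.

Finally, $\pi_{\ys}$ has full support and the tangential noise is nondegenerate. So $\Gamma=0$ if and only if $v$ is constant on $\cM_{\ys}$. This is equivalent to $\cL v=0$ there, that is, to $G=\bar G(\ys)=0$ on that fiber.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frozen}]
Take $K\subset U_2$ as in Lemma~\ref{lem:dist}. Then $D_n\to0$ almost surely on $\{\tau=\infty\}$.

\textbf{Part (i), Step 1: Convergence.} Apply Lemma~\ref{lem:aux2} with $u$ the inclusion of $\cN$ in $\R^{d_x+d_y}$. Then $H_n=z_n+O(D_n)$. The drift of $H_n$ is $O(\alpha_n^2+\kappa_n/n)$, which is summable, and the stopped martingale is bounded in $L^2$. So $H_n$ and $z_n$ converge on $\{\tau=\infty\}$. The limit $z_\infty$ lies in $\Theta(K)\subset\cN$.

\textbf{Step 2: The tail.} By Lemma~\ref{lem:dist}, the expected total drift of $H$ after time $n$ is at most a constant times
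\[
\sum_{k\ge n}\Big(\alpha_k^2+\frac{\kappa_k}{k}\cdot\frac{\alpha_k}{\sqrt{\beta_k}}\Big)\lesssim n^{1-2a}+n^{-b/2}=o(n^{1/2-a}).
\]
The last step uses $b>a>2a-1$. On $\{\tau=\infty\}$, the conditional covariance of $M_k$ is $\alpha_k^2(\nabla_x\Theta\,\Sigma_\xi\nabla_x\Theta^\top(z_\infty)+o(1))$. Moreover,
\[
\sum_{k\ge nt}\alpha_k^2\sim\frac{\alpha_0^2}{2a-1}(nt)^{1-2a}.
\]
Apply Proposition~\ref{prop:mclt} with the clock $1-(k/n)^{1-2a}$ and with the matrices evaluated at $z_n$. The part of the sum beyond $Tn$ is negligible in $L^2$ as $T\to\infty$. We find that, given $\cF_n$, the process $n^{a-1/2}(H_{nt}-z_\infty)$ is asymptotically distributed as the Gaussian process in the statement.

If $b<1$, then $n^{a-1/2}D_n$ is $O(n^{(b-1)/2})$ in every $L^p$, and tends to $0$ almost surely. This proves the functional statement. By \eqref{eq:dTheta}, it also proves the limit for $y_n$.

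\textbf{Step 3: The case $b=1$.} Let $e_n=G(\theta_n)$. Apply \eqref{eq:step} to $G\circ\Pi$, and use $G(z_n)=e_n+O(\|F(z_n)\|)$. We obtain \eqref{eq:lin} with $\sigma_n=\alpha_n/\sqrt{\beta_n}$, $s=a-1/2$, and
\[
A_n=\nabla_y(G\circ\Pi)(z_n),\qquad
m_n=-\nabla_x(G\circ\Pi)\,\xi_n+O_L(\kappa_n+\alpha_n),\qquad
r_n=O\Big(\frac{\|F(z_n)\|}{\sigma_n}+\sigma_n\Big).
\]
By Lemma~\ref{lem:dist}, $\nt{e_n}2\lesssim\sigma_n$ and $\nt{r_n}p\lesssim\sqrt{\kappa_n}+\sigma_n$. On $\{\tau=\infty\}$, we have $A_n\to B_3(z_\infty)$, and the conditional covariance of $m_n$ tends to $\Lambda$. Since $\sigma_n^2=\alpha_0^2\tb n^{1-2a}$, Lemma~\ref{lem:ou}(ii) gives
\[
n^{a-1/2}e_n\st N(0,\alpha_0^2\tb\,\Sigma_\Lambda).
\]
Let $H_n^y$ be the $y$-component of $H_n$. By \eqref{eq:dTheta} and $H_n=\Theta(z_n)+O(\kappa_nD_n)$,
\[
y_n-y_\infty=B_3^{-1}e_n+(H_n^y-y_\infty)+o_P(n^{1/2-a}).
\]
The variable $e_n$ is $\cF_n$-measurable, and Step 2 describes the second term given $\cF_n$. So the two limits are independent given $z_\infty$, and their covariances add.

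\textbf{Step 4: No atoms.} Fix $y$, and let $A=\{\tau=\infty,\ \Lambda\ne0,\ y_\infty=y\}$. On $A$, the variable $n^{a-1/2}(H_n^y-y_\infty)$ takes the $\cF_n$-measurable value $n^{a-1/2}(H_n^y-y)$. By Step 2, on $\{\tau=\infty,\Lambda\ne0\}$ its conditional law approaches a Gaussian law with nonzero covariance. Hence $\P(A\mid\cF_n)\to0$ in probability on $A$. Since $\P(A\mid\cF_n)\to1_A$ almost surely, $\P(A)=0$.

\textbf{Part (ii).} Take $K$ with $\Theta(K)\subset\cN_0$. Since $a\le1/2$, we have $\kappa_n/n=o(\alpha_n^2)$. By Lemma~\ref{lem:aux2}, the hypotheses of Lemma~\ref{lem:mp} hold with $\vartheta_n=\Theta(z_n)$, $\gamma_n=\alpha_n^2$ and $\mathcal A=\cK$.

The kernel of $\nabla\Pi_2$ is the range of $\nabla_y\Pi$, which is complementary to the tangent space of the fiber. So $\nabla\Pi_2$ maps that tangent space isomorphically onto the tangent space of $\cN_0$. Under Assumption~\ref{a:ell}, $\cK$ is therefore elliptic.

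On the compact connected manifold $\cN_0$, the martingale problem for $\cK$ is well posed, and its semigroup converges uniformly to the invariant law. The only solution defined for all $t\in\R$ is thus the stationary one. This identifies the limit conditionally on every $A\subset E(\cN_0)$ of positive probability, and proves stable convergence.

Suppose $y_n$ converges on such an event $A$. Then $y$ is constant along the limit path, which is dense in $\cN_0$. So $\cN_0$ lies in one fiber. It is a compact submanifold of the same dimension as this connected fiber, so the two are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
Here $G\circ\Pi=\bar G(y)$, so $\bar G$ is smooth, $B_3=\nabla\bar G$, and $\cM_{\ys}\subset\cN$. Let $K$ be a small neighborhood of a compact subset of $\cM_{\ys}$. Define
\[
w=\cR(G-\bar G),\qquad e_n=y_n-\ys-\kappa_nw(z_n).
\]
We have $w=O(\|F\|)$ and $B_2P=0$. On $\cM$, $\nabla_xw=\int_0^\infty B_2e^{-tB_1}dt=B_2B_1^\#$. Apply \eqref{eq:step} to $w$, and use $\cD_1w=\bar G-G$ and $\|G(z_n)\|\lesssim\|e_n\|+\|F(z_n)\|$. This gives
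\[
\Delta e_n=-\beta_n\bar G(\ys+e_n)+\beta_nm_n+O\big(\beta_n(\kappa_n\|e_n\|+\kappa_n\|F(z_n)\|+\alpha_n)\big),
\]
where $m_n=\nabla_xw\,\xi_n-\psi_n+O_L(\kappa_n+\alpha_n)$ is a martingale difference.

This has the form \eqref{eq:lin} with $\sigma_n=\sqrt{\beta_n}$ and $A_n=\bar B+O(\|e_n\|+\kappa_n)$. By Lemma~\ref{lem:dist},
\[
\nt{r_n}p\lesssim\sqrt{\kappa_n}+\alpha_n/\sqrt{\beta_n}\to0 .
\]
Lemma~\ref{lem:ou}(i) gives $\nt{e_n}p\lesssim\sqrt{\beta_n}$. Hence, on $\{\tau=\infty\}$, $A_n\to\bar B$ and $\cV(\theta_n)\to0$ almost surely. By \eqref{eq:red}, the oscillation of $\theta_k$ over each $T$-window then tends to $0$. So Lemma~\ref{lem:ou}(ii) applies with $\Gamma_n=\widetilde\Sigma_\psi(\theta_n)$.

Finally, $\kappa_nw(z_n)/\sqrt{\beta_n}$ is $O(\sqrt{\kappa_n})$ in every $L^p$. It tends to $0$ almost surely on $\{\tau=\infty\}$, and we may replace $e_n$ by $y_n-\ys$.
\end{proof}

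\begin{proof}[Proof of Proposition~\ref{prop:lock}]
Take a compact neighborhood $K$ of $\cS$ as in the corresponding proof. With $V_1$ and $V$ from the proof of Lemma~\ref{lem:dist}, let $\Psi$ be, in the three cases,
\[
V_1+\|y-\ys\|^2,\qquad V,\qquad V+\|\Theta-z^\star\|^2 .
\]
For small $K$, the function $\Psi$ vanishes in $K$ exactly on $\cS$. So there are $\delta,\eta>0$ such that $\Psi\ge\delta$ at all points of $K$ within distance $\eta$ of its boundary. The probability of a step longer than $\eta$ before time $\tau$ is $O(\sum_{n\ge n_0}\alpha_n^p)$, which tends to $0$ for large $p$. It is therefore enough to show that $\Psi(z_n)<\delta$ for all $n<\tau$, with probability tending to $1$, when $\Psi(z_{n_0})$ is small.

Lemma~\ref{lem:lyap}(ii) controls $V_1$ and $V$. In the first case, it also controls the quadratic form of $e_n=\tilde y_n-c_n$ from Lemma~\ref{lem:ou}(i), and $e_n-(y_n-\ys)\to0$ uniformly. In the third case, the drift of $H_n$ and the variance of its martingale part have vanishing tail sums. Doob's inequality then controls $\Theta(z_n)=H_n+O(\kappa_n)$.

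Thus $\P(\tau=\infty)\to1$ uniformly over a neighborhood of $\cS$. The preceding proofs show that $E$ holds almost surely on $\{\tau=\infty\}$.
\end{proof}

\end{document}
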